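\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\val}{val}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Exact rates of parallel repetition for games with an agreement test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a polynomial factor, the value of the $n$-fold parallel repetition of every agreement test with any number of players, and of every two-player game to which a sufficiently frequent consistency check has been added. The exponential rate is the optimum of an explicit concave program that involves a single copy of the game. For the same games we find the exact exponent of the probability of winning any prescribed fraction of the coordinates.

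For the odd cycle game on $m$ vertices all of these exponents can be written down. In particular, its repeated value is $\cos^{2n}(\pi/(2m+2))$ up to a factor $O(1+\sqrt n/m)$. The problem of computing the rate of an arbitrary game is not resolved here.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{$k$-player game} $G$ consists of finite sets $X$ and $A$, a probability measure $\mu$ on $X^k$, and a function $V:X^k\times A^k\to[0,1]$. A referee draws $\bx=(x_1,\ldots,x_k)$ from $\mu$, the $j$th player sees only $x_j$ and replies with some $a_j\in A$, and the referee accepts with probability $V(\bx,\ba)$. The largest acceptance probability that the players can achieve is denoted $\val(G)$. In the repeated game $G^n$ the referee runs $n$ independent copies of $G$, and accepts if all of them accept. Each player sees all $n$ of her questions before replying. Since $\val(G^n)$ is supermultiplicative in $n$, the \emph{amortized value}
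$$
\val_\infty(G)\eqdef\lim_{n\to\infty}\val(G^n)^{1/n}
$$
exists. It can be strictly larger than $\val(G)$. The basic estimate for it is the parallel repetition theorem of Raz, which we quote with the bounds of Holenstein and Rao. A two-player game is a \emph{projection game} if $V$ is $\{0,1\}$-valued and, for every pair of questions, each answer of the second player is accepted with at most one answer of the first.

\begin{theorem}[\cite{Raz98,Hol09,Rao11}]\label{thm:raz}
There is a universal constant $c>0$ such that every two-player game with $\val(G)\le1-\e$ satisfies $\val_\infty(G)\le\exp(-c\e^3/\log(2|A|))$. For projection games, $\val_\infty(G)\le \exp(-c\e^2)$.
\end{theorem}

Rao~\cite{Rao11} also proved exponential bounds on the probability of winning more than the expected fraction of the coordinates. See~\cite{BM26} for recent work on more than two players.

Results of this kind do not identify the rate of a given game, and the problem of doing so has been approached through relaxations. Feige and Lov\'asz~\cite{FL92} bounded $\val_\infty(G)$ from above by a semidefinite program; see also~\cite{CSUU08}. Following Raz's counterexample to strong parallel repetition~\cite{Raz11}, Barak, Hardt, Haviv, Rao, Regev and Steurer~\cite{BHHRRS08} obtained lower bounds for unique games in terms of a quantity that they called the Hellinger value; see also~\cite{Ste10}. Dinur and Steurer~\cite{DS14} used a closely related quantity to obtain upper bounds for projection games. The general estimates in these works lose at least a constant factor in the exponent. The exact rate of the CHSH game is the subject of~\cite{BHHRRS08,Amb26}.

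Here we compute the rate exactly for two broad families of games.

\smallskip\noindent\emph{Agreement tests.} The referee draws $w$ from a finite probability space, and then draws $x_1,\ldots,x_k$ independently from a distribution that depends on $w$. He has maps $\pi_{w,x}$ from $A$ to a finite set, and he accepts if $\pi_{w,x_1}(a_1)=\cdots=\pi_{w,x_k}(a_k)$. The maps may be partial, in which case an undefined value causes rejection. For $k=2$ these are the squared projection games of~\cite{DS14}.

\smallskip\noindent\emph{Checked games.} Let $H$ be an arbitrary two-player game, whose two players we may assume to have disjoint sets of questions. In the game $H^{[\eta]}$ the referee draws a pair of questions of $H$. With probability $1-\eta$ he plays $H$, assigning the two roles to the players at random. With probability $\eta$ he sends a uniformly random member of the pair to both players, and accepts if their answers coincide. We call $H^{[\eta]}$ a checked game if $\eta\ge |A|/(|A|+1)$, or if $H$ is a projection game and $\eta\ge1/2$. The idea of adding such comparisons in order to make repetition tractable is due to Feige and Kilian~\cite{FK00}.

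\smallskip
Call a function $s:X\to A$ a \emph{table}, and write $s(\bx)=(s(x_1),\ldots,s(x_k))$. Extending the definition of~\cite{BHHRRS08} to $k$ players, define the \emph{Hellinger value} of $G$ by
\begin{equation}\label{eq:def h}
h(G)\eqdef\max_{P}\ \sum_{\bx\in X^k}\mu(\bx)\sum_{s\in A^X}V(\bx,s(\bx))\prod_{j=1}^kP_{x_j}(s)^{1/k},
\end{equation}
where $P=(P_x)_{x\in X}$ ranges over all families of probability measures on the set of tables. This is the maximum of a concave function over a product of simplices, and $h(G)\le 1$ by H\"older's inequality. For $\theta\in[0,1]$ let $G_\theta$ be the game obtained from $G$ by replacing $V$ with $\theta+(1-\theta)V$. Let $\val_{\ge t}(G^n)$ be the largest probability with which the players can win at least $tn$ of the $n$ coordinates.

\begin{theorem}\label{thm:main}
Let $G$ be an agreement test with $k\ge2$ players, or a checked game (in which case $k=2$), and suppose that $\val(G)>0$. Then there is $c(G)>0$ such that for every $n\in\N$,
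\begin{equation}\label{eq:main}
\frac{c(G)}{n^{(k-1)^2/2}}\,h(G)^n\le\val(G^n)\le h(G)^n.
\end{equation}
In particular $\val_\infty(G)=h(G)$. Moreover, for every $t\in[0,1]$,
\begin{equation}\label{eq:threshold}
\lim_{n\to\infty}\val_{\ge t}(G^n)^{1/n}=\inf_{0<\theta\le1}\frac{h(G_\theta)}{\theta^{1-t}}.
\end{equation}
\end{theorem}

Thus the amortized value of these games can be computed to any desired accuracy. Theorem~\ref{thm:main} also gives a criterion, in terms of one copy of $G$, for the identity $\val(G^n)=\val(G)^n$ to hold for all $n$; see Corollary~\ref{cor:perfect}.

\subsection{The odd cycle game}\label{sec:cycle}
Let $m\ge3$ be odd. In the odd cycle game $C_m$, as defined in~\cite{Raz11}, the referee draws $x_1\in\Z/m\Z$ uniformly, and lets $x_2$ be $x_1-1$, $x_1$ or $x_1+1$ with respective probabilities $\frac14,\frac12,\frac14$. The answers are bits, which must be equal if and only if $x_1=x_2$. This is an agreement test: $w=\{i,i+1\}$ is a uniformly random edge, the questions are independent uniformly random endpoints of $w$, and $\pi_{w,i}(a)=a$, $\pi_{w,i+1}(a)=1-a$.

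One has $\val(C_m)=1-\frac1{2m}$. Feige, Kindler and O'Donnell~\cite{FKO07} singled out the odd cycle as a test case for the rate of parallel repetition, and it follows from~\cite{FL92,Raz11} that $1-\val_\infty(C_m)$ is of order $1/m^2$. We obtain the following.

\begin{theorem}\label{thm:cycle}
There is a universal constant $c>0$ such that for all odd $m\ge3$ and all $n\in\N$,
\begin{equation}\label{eq:cycle}
\frac{c}{1+\sqrt n/m}\cos^{2n}\left(\frac{\pi}{2m+2}\right)\le\val(C_m^n)\le\cos^{2n}\left(\frac{\pi}{2m+2}\right).
\end{equation}
Moreover, for every $t\in[0,1]$,
\begin{equation}\label{eq:cycle threshold}
\lim_{n\to\infty}\val_{\ge t}(C_m^n)^{1/n}=\inf_{0\le\xi<\frac{\pi}{m+1}}\ \cos^2\left(\frac\xi2\right)\left(\frac{\cos\frac{(m-1)\xi}{2}}{\cos\frac{(m+1)\xi}{2}}\right)^{1-t}.
\end{equation}
\end{theorem}

\subsection{Positive games and the sampling strategy}\label{sec:method}
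The two inequalities in~\eqref{eq:main} use different properties of $G$. Write $Z=X\times A$, and for $\bz=((x_j,a_j))_{j=1}^k\in Z^k$ put $M(\bz)\eqdef\mu(\bx)V(\bx,\ba)$. We say that $G$ is \emph{symmetric} if $M$ is invariant under permutations of its $k$ arguments. A tuple $\bz$ is \emph{coherent} if $a_i=a_j$ whenever $x_i=x_j$.

\begin{definition}[Positive game]\label{def:positive}
A symmetric game is \emph{positive} if there are functions $q_1,\ldots,q_N:Z\to[0,\infty)$ such that
\begin{equation}\label{eq:positive}
M(\bz)\le\sum_{\omega=1}^N\prod_{j=1}^kq_\omega(z_j)\qquad\text{for all }\bz\in Z^k,
\end{equation}
with equality whenever $\bz$ is coherent.
\end{definition}

\begin{theorem}[Upper bound for positive games]\label{thm:upper}
If $G$ is positive, then $\val(G^n)\le h(G)^n$ for every $n\in\N$.
\end{theorem}

The lower bound needs only symmetry. Suppose that $h(G)>0$, and fix a maximizer $P$ in~\eqref{eq:def h}. The terms of~\eqref{eq:def h} define a probability measure
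\begin{equation}\label{eq:def nu}
\nu(\bx,s)\eqdef\frac{1}{h(G)}\,\mu(\bx)V(\bx,s(\bx))\prod_{j=1}^kP_{x_j}(s)^{1/k}.
\end{equation}
On the support of $\nu$ define a random vector $L\in\R^k$, and a number $\sigma\ge0$, by
\begin{equation}\label{eq:def L}
L_j\eqdef\log P_{x_j}(s)-\frac1k\sum_{i=1}^k\log P_{x_i}(s),\qquad \sigma^2\eqdef\E_\nu\left[L_1^2\right].
\end{equation}

\begin{theorem}[Lower bound for symmetric games]\label{thm:lower}
For every $k\ge2$ there is $c_k>0$ such that every symmetric $k$-player game with $h(G)>0$ satisfies, for all $n\in\N$,
$$
\val(G^n)\ge\frac{c_k\,h(G)^{n+k}}{(1+\sigma\sqrt n)^{(k-1)^2}}.
$$
\end{theorem}

The strategy that proves Theorem~\ref{thm:lower} is the one used in~\cite{Raz11,BHHRRS08}. Each player's questions determine a product distribution on $n$-tuples of tables, and she samples from it by taking the first suitable point of a shared random sequence. The probability of success is governed by the \emph{minimum} of the $k$ distributions, whereas~\eqref{eq:def h} involves their \emph{geometric mean}. We show that, by symmetry, passing from one to the other costs only a polynomial factor, even though both quantities may be exponentially small.

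Theorem~\ref{thm:upper} is proved by the method of Dinur and Steurer~\cite{DS14}, in which the copies of the game are replaced one at a time by a trivial game. For two-player agreement tests, and so for the right hand side of~\eqref{eq:cycle}, the upper bound is essentially theirs. In~\cite{Amb26} an inequality of this type is stated for all projection games, with an attribution to~\cite{DS14}; we do not use that statement. Definition~\ref{def:positive} is what allows the argument to reach arbitrary predicates, more than two players, and the games $G_\theta$ that are needed for~\eqref{eq:threshold}.

Two limitations should be noted. First, a game in which the players never receive the same question cannot be a positive two-player game unless $M$ vanishes. Our upper bound therefore says nothing about an unchecked game such as CHSH, and we do not know how small $\eta$ can be taken in the definition of a checked game. Second, we do not determine the polynomial factor in~\eqref{eq:main}. It would be interesting to know whether the left hand side of~\eqref{eq:cycle} is the true order of magnitude of $\val(C_m^n)$.

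\section{Correlated sampling}\label{sec:sampling}

The following lemma is a standard form of correlated sampling~\cite{Bro97,KT02,Hol09}. The same first-arrival computation is used for random partitions of metric spaces in~\cite[Lem.~2.1]{NT12}.

\begin{lemma}[First-arrival lemma]\label{lem:first}
Let $\Omega$ and $Y$ be finite sets, and let $(P_y)_{y\in Y}$ be probability measures on $\Omega$. There are jointly distributed $\Omega$-valued random variables $(S_y)_{y\in Y}$ such that for all $y_1,\ldots,y_k\in Y$ and all $s\in\Omega$,
$$
\Pr\left[S_{y_1}=\cdots=S_{y_k}=s\right]\ge\frac1k\min_{1\le j\le k}P_{y_j}(s).
$$
\end{lemma}

\begin{proof}
Equip $\Omega\times[0,1]$ with the product of counting measure and Lebesgue measure. Each of the sets $B_y=\{(s,u):u<P_y(s)\}$ has measure $1$. Take an infinite sequence of independent uniformly distributed points of $\Omega\times[0,1]$, and let $S_y$ be the $\Omega$-coordinate of the earliest point that lies in $B_y$.

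The earliest point that lies in $\bigcup_jB_{y_j}$ is uniformly distributed on this union, whose measure is at most $k$. If it belongs to $(\{s\}\times[0,1])\cap\bigcap_jB_{y_j}$, a set of measure $\min_jP_{y_j}(s)$, then $S_{y_j}=s$ for every $j$.
\end{proof}

The next lemma is used to compare the minimum with the geometric mean.

\begin{lemma}[Balancing lemma]\label{lem:balance}
Let $L\in\R^k$ be a random vector whose law is invariant under permutations of the coordinates, with $\sum_jL_j=0$ and $\E[L_1^2]=\sigma^2$. Let $n$ be a multiple of $k$, and let $W$ be the sum of $n$ independent copies of $L$. Then
$$
\E\left[\exp\left(\min_{1\le j\le k}W_j\right)\right]\ge2^{-k}\left(3e(1+\sigma\sqrt n)\right)^{-(k-1)^2}.
$$
\end{lemma}

\begin{proof}
We may assume that $\sigma>0$. Let $E\subseteq\R^k$ be the hyperplane of vectors with zero sum, and let $C$ be the cyclic shift of the coordinates. Then $\sum_{r=0}^{k-1}C^ru=0$ for every $u\in E$. Let $U^{(0)},\ldots,U^{(k-1)}$ be independent, each a sum of $n/k$ independent copies of $L$. By symmetry, $W$ has the same law as
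\begin{equation}\label{eq:shift}
\sum_{r=0}^{k-1}C^rU^{(r)}=\sum_{r=1}^{k-1}C^r\left(U^{(r)}-U^{(0)}\right).
\end{equation}

Partition $E$ into cells according to the integer parts of the first $k-1$ coordinates. Each cell has $\ell_\infty$-diameter at most $k-1$. Hence, if all the $U^{(r)}$ lie in the same cell, then the vector~\eqref{eq:shift} has $\ell_\infty$-norm at most $(k-1)^2$.

The coordinates of $L$ have equal means and zero sum, so they are centered. Put $R=\sigma\sqrt{2n}$. By Chebyshev's inequality, with probability at least $1/2$ the first $k-1$ coordinates of $U^{(0)}$ lie in $[-R,R]$. This region meets at most
$$
K\eqdef(2R+2)^{k-1}\le\left(3(1+\sigma\sqrt n)\right)^{k-1}
$$
cells. If $p_1,p_2,\ldots$ are the probabilities that $U^{(0)}$ lies in each of these cells, then all the $U^{(r)}$ lie in the same cell with probability at least $\sum_ip_i^k$. By H\"older's inequality this is at least $2^{-k}K^{1-k}$, and the lemma follows.
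\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose first that $k$ divides $n$. Apply Lemma~\ref{lem:first} with $Y=X^n$, with $\Omega=(A^X)^n$, and with $P_y=P_{y(1)}\otimes\cdots\otimes P_{y(n)}$. A player who receives $y$ and finds that $S_y=(s_1,\ldots,s_n)$ answers $s_i(y(i))$ in the $i$th coordinate. Every outcome of the random variables $(S_y)_{y\in Y}$ gives a deterministic strategy, so $\val(G^n)$ is at least the expected winning probability.

Write $\bx^i\in X^k$ for the questions in the $i$th coordinate. Counting only the outcomes in which all the players choose the same tables, we get
\begin{equation}\label{eq:min}
\val(G^n)\ge\frac1k\sum_{\bx^1,\ldots,\bx^n}\ \sum_{s_1,\ldots,s_n}\left(\prod_{i=1}^n\mu(\bx^i)V(\bx^i,s_i(\bx^i))\right)\min_{1\le j\le k}\prod_{i=1}^nP_{x^i_j}(s_i).
\end{equation}
A term of~\eqref{eq:min} is nonzero exactly when each $(\bx^i,s_i)$ is in the support of $\nu$. By~\eqref{eq:def nu} and~\eqref{eq:def L}, it is then equal to
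$$
h(G)^n\left(\prod_{i=1}^n\nu(\bx^i,s_i)\right)\exp\left(\min_{1\le j\le k}\sum_{i=1}^nL_j(\bx^i,s_i)\right).
$$
Since $G$ is symmetric, $\nu$ is invariant under permutations of $x_1,\ldots,x_k$. Lemma~\ref{lem:balance} therefore applies, and gives
$$
\val(G^n)\ge\frac{h(G)^n}{k2^k}\left(3e(1+\sigma\sqrt n)\right)^{-(k-1)^2}.
$$

For general $n$, let $n'$ be the least multiple of $k$ with $n'\ge n$, so that $n'\le\min\{n+k,kn\}$. We have $\val(G^n)\ge\val(G^{n'})$, as one sees by fixing the questions in the last $n'-n$ coordinates in the most favorable way. Since $h(G)\le1$, the theorem follows from the case already proved.
\end{proof}

\section{Duality and tensorization}\label{sec:upper}

For a table $s$ and $p\in[0,\infty)^X$ put
$$
\Phi_s(p)\eqdef\sum_{\bx\in X^k}\mu(\bx)V(\bx,s(\bx))\prod_{j=1}^kp(x_j)^{1/k}.
$$
The function $\Phi_s$ is continuous, nonnegative, concave and homogeneous of degree $1$. Say that $\beta\in[0,\infty)^X$ is \emph{feasible} if $\Phi_s(p)\le\langle\beta,p\rangle$ for all $s$ and $p$. We write $\one$ for the constant function $1$ on $X$.

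\begin{lemma}[Duality lemma]\label{lem:dual}
For every game, $h(G)$ is the minimum of $\langle\beta,\one\rangle$ over all feasible $\beta$.
\end{lemma}

\begin{proof}
For $u\in[0,\infty)^X$ let $\Psi(u)$ be the maximum of $\sum_s\Phi_s(p_s)$ over all decompositions $u=\sum_sp_s$ with $p_s\in[0,\infty)^X$. Then $h(G)=\Psi(\one)$, so $h(G)\le\langle\beta,\one\rangle$ whenever $\beta$ is feasible.

The function $\Psi$ is concave, and $\one$ is an interior point of its domain. Hence there is $\beta\in\R^X$ with $\Psi(u)\le\Psi(\one)+\langle\beta,u-\one\rangle$ for all $u$. Since $\Psi$ is homogeneous, the choices $u=0$ and $u=2\cdot\one$ show that $\langle\beta,\one\rangle=\Psi(\one)$. Thus $0\le\Phi_s(u)\le\Psi(u)\le\langle\beta,u\rangle$ for all $s$ and $u$, so $\beta$ is nonnegative and feasible.
\end{proof}

Now let $G$ be positive, and fix a feasible $\beta$ with $\langle\beta,\one\rangle=h(G)$. Define linear maps $Q:\R^Z\to\R^N$ and $B:\R^Z\to\R^X$ by
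$$
Qf(\omega)\eqdef\sum_{z\in Z}q_\omega(z)f(z),\qquad Bf(x)\eqdef\beta(x)^{1/k}\sum_{a\in A}f(x,a).
$$
Both have nonnegative matrices. All the norms below are taken with respect to counting measure.

\begin{lemma}[Tensorization lemma]\label{lem:tensor}
For every $n\in\N$ and every $F:Z^n\to[0,\infty)$ we have $\|Q^{\otimes n}F\|_k\le\|B^{\otimes n}F\|_k$.
\end{lemma}

\begin{proof}
First let $n=1$ and $f:Z\to[0,\infty)$. Write $g(x)=\sum_af(x,a)$. For a table $s$, let $f_s(x,a)$ equal $g(x)$ if $a=s(x)$, and $0$ otherwise. Every tuple of points in the support of $f_s$ is coherent, so the case of equality in~\eqref{eq:positive} gives
\begin{equation}\label{eq:one table}
\|Qf_s\|_k^k=\sum_{\bz\in Z^k}M(\bz)\prod_{j=1}^kf_s(z_j)=\Phi_s(g^k)\le\langle\beta,g^k\rangle=\|Bf\|_k^k.
\end{equation}
Choose a random table with $\Pr[s(x)=a]=f(x,a)/g(x)$ whenever $g(x)>0$. Then $f=\E[f_s]$, so $\|Qf\|_k\le\|Bf\|_k$ by~\eqref{eq:one table} and convexity.

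For general $n$, fix $i\in\{1,\ldots,n\}$. The function $(Q^{\otimes(i-1)}\otimes I\otimes B^{\otimes(n-i)})F$ is nonnegative. Apply the case $n=1$ to it as a function of its $i$th argument, take $k$th powers, and sum over the other arguments. This gives
$$
\left\|\left(Q^{\otimes i}\otimes B^{\otimes(n-i)}\right)F\right\|_k\le\left\|\left(Q^{\otimes(i-1)}\otimes B^{\otimes(n-i+1)}\right)F\right\|_k.
$$
The lemma follows by chaining these $n$ inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $F_j:Z^n\to\{0,1\}$ be the indicator function of the graph of the strategy of the $j$th player. Each $y\in X^n$ has exactly one answer, so
$$
\|B^{\otimes n}F_j\|_k^k=\sum_{y\in X^n}\prod_{i=1}^n\beta(y(i))=h(G)^n.
$$
Apply~\eqref{eq:positive} in each coordinate, and then H\"older's inequality and Lemma~\ref{lem:tensor}. The winning probability is at most
\begin{equation}\label{eq:holder}
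\sum_{\omega\in\{1,\ldots,N\}^n}\ \prod_{j=1}^kQ^{\otimes n}F_j(\omega)\le\prod_{j=1}^k\|Q^{\otimes n}F_j\|_k\le h(G)^n,
\end{equation}
as required.
\end{proof}

\begin{corollary}[Perfect repetition]\label{cor:perfect}
Let $G$ be positive, and let $s$ be a table that maximizes $\Phi_s(\one)$. Let $\beta_s(x)$ be the probability that $x_1=x$ and the referee accepts, when all the players use $s$. Then $\val(G^n)=\val(G)^n$ for all $n\in\N$ if and only if $\beta_s$ is feasible.
\end{corollary}

\begin{proof}
The first inequality in~\eqref{eq:holder} for $n=1$, together with the identities in~\eqref{eq:one table}, shows that $\val(G)=\Phi_s(\one)=\langle\beta_s,\one\rangle$. By Theorems~\ref{thm:upper} and~\ref{thm:lower}, we have $\val(G^n)=\val(G)^n$ for all $n$ if and only if $h(G)=\Phi_s(\one)$. If $\beta_s$ is feasible, this identity holds by Lemma~\ref{lem:dual}. Conversely, suppose that it holds, and let $\beta$ be a minimizer in Lemma~\ref{lem:dual}. The nonnegative function $p\mapsto\langle\beta,p\rangle-\Phi_s(p)$ vanishes at $\one$, so $\beta=\nabla\Phi_s(\one)$. By the symmetry of $G$, this gradient equals $\beta_s$.
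\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{lemma}\label{lem:examples}
If $G$ is an agreement test or a checked game, then $G_\theta$ is positive for every $\theta\in[0,1]$.
\end{lemma}

\begin{proof}
Symmetry is clear in both cases. We begin with $\theta=0$. For an agreement test, \eqref{eq:positive} holds with equality for all $\bz$ if $\omega$ ranges over the pairs $(w,b)$ and
$$
q_{w,b}(x,a)=\Pr[w]^{1/k}\,\Pr[x\mid w]\,1_{\{\pi_{w,x}(a)=b\}}.
$$

Let $G=H^{[\eta]}$, and let $(e_z)_{z\in Z}$ be the standard basis of $\R^Z$. The matrix $M$ is the average, over the pairs of questions $(x,y)$ of $H$, of
\begin{equation}\label{eq:block}
\frac\eta2\sum_{a\in A}\left(e_{x,a}^{\otimes2}+e_{y,a}^{\otimes2}\right)+\frac{1-\eta}{2}\sum_{a,b\in A}v_{ab}\left(e_{x,a}\otimes e_{y,b}+e_{y,b}\otimes e_{x,a}\right),
\end{equation}
where $v_{ab}\in[0,1]$ is the probability that $H$ accepts the answers $(a,b)$ to $(x,y)$. It suffices to treat each of the matrices~\eqref{eq:block} separately. Subtracting
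$$
\frac{1-\eta}{2}\sum_{a,b\in A}v_{ab}\left(e_{x,a}+e_{y,b}\right)^{\otimes2}
$$
from~\eqref{eq:block} leaves a diagonal matrix, whose entries are nonnegative if $\eta\ge(1-\eta)|A|$. In that case~\eqref{eq:block} is a sum of tensor squares of nonnegative vectors. If instead $H$ is a projection game and $\eta\ge1/2$, we subtract
$$
\frac{1-\eta}{2}\sum_{a\in A}\Big(e_{x,a}+\sum_{b\in A}v_{ab}e_{y,b}\Big)^{\otimes2}.
$$
What remains has a nonnegative diagonal, since $\sum_av_{ab}\le1$ for every $b$. Its other nonzero entries are negative, and they occur only at the pairs $((y,b),(y,b'))$ with $b\ne b'$, which are not coherent. So in both cases $G$ is positive.

For general $\theta$, the function $M$ is replaced by $(1-\theta)M(\bz)+\theta\mu(\bx)$. It therefore suffices to check that $\mu$ is a mixture of measures of the form $\rho^{\otimes k}$. For an agreement test this is part of the definition. In a checked game $\eta\ge1/2$, so the questions can be generated as follows. Draw $(x,y)$. With probability $2(1-\eta)$, let the two questions be independent and uniform in $\{x,y\}$. Otherwise, let both be equal to one uniformly random member of $\{x,y\}$.
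\end{proof}

The upper bound in~\eqref{eq:main} now follows from Theorem~\ref{thm:upper}. In particular $h(G)\ge\val(G)>0$, so the lower bound follows from Theorem~\ref{thm:lower}. In the same way,
\begin{equation}\label{eq:theta rate}
\val_\infty(G_\theta)=h(G_\theta)\qquad\text{for all }\theta\in[0,1].
\end{equation}

It remains to prove~\eqref{eq:threshold}. If $\Lambda$ denotes the number of coordinates of $G^n$ that the players lose, then $\val(G_\theta^n)$ is the maximum of $\E[\theta^\Lambda]$ over all strategies. By Markov's inequality and Theorem~\ref{thm:upper}, for $\theta\in(0,1]$ we have
\begin{equation}\label{eq:markov}
\val_{\ge t}(G^n)\le\theta^{-(1-t)n}h(G_\theta)^n.
\end{equation}

For every real $t\le1$, the sequence $\val_{\ge t}(G^n)$ is supermultiplicative and is at least $\val(G)^n$. Hence
$$
R(t)\eqdef\lim_{n\to\infty}\frac1n\log\val_{\ge t}(G^n)=\sup_{n\in\N}\frac1n\log\val_{\ge t}(G^n)
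$$
exists and is finite. The function $R$ is nonincreasing on $(-\infty,1]$. Playing separately on two blocks of coordinates shows that $R(\alpha t+(1-\alpha)t')\ge\alpha R(t)+(1-\alpha)R(t')$ for rational $\alpha\in[0,1]$. By monotonicity the same holds for all $\alpha\in[0,1]$, so $R$ is concave.

Fix $t<1$. There is $\gamma\ge0$ such that $R(u)\le R(t)-\gamma(u-t)$ for all $u\le1$. Put $\theta=e^{-\gamma}$. Splitting $\E[\theta^\Lambda]$ according to the number $j$ of coordinates that are won, we get
$$
\val(G_\theta^n)\le\sum_{j=0}^ne^{-\gamma(n-j)}e^{nR(j/n)}\le(n+1)\,e^{nR(t)}\theta^{(1-t)n}.
$$
By~\eqref{eq:theta rate} it follows that $e^{R(t)}\ge h(G_\theta)/\theta^{1-t}$. Together with~\eqref{eq:markov}, this proves~\eqref{eq:threshold} for $t<1$. For $t=1$, \eqref{eq:threshold} follows from~\eqref{eq:main}, because $h(G)\le h(G_\theta)\le h(G)+\theta$.
\qed

\section{Proof of Theorem~\ref{thm:cycle}}\label{sec:proof cycle}

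Identify $\Z/m\Z$ with $\{1,\ldots,m\}$. For $\xi\in[0,\pi/(m+1)]$ put
\begin{equation}\label{eq:param}
\theta\eqdef\frac{\cos\frac{(m+1)\xi}2}{\cos\frac{(m-1)\xi}2},\qquad\lambda\eqdef\cos^2\left(\frac\xi2\right).
\end{equation}
As $\xi$ ranges over this interval, $\theta$ ranges over $[0,1]$, and $\theta=0$ only for $\xi=\pi/(m+1)$. We claim that
\begin{equation}\label{eq:h cycle}
h((C_m)_\theta)=\lambda.
\end{equation}

Let $T$ be the symmetric $m\times m$ matrix whose quadratic form is
$$
\langle u,Tu\rangle=\frac12\sum_{j=1}^mu_j^2+\frac12\sum_{j=1}^{m-1}u_ju_{j+1}+\frac\theta2u_mu_1.
$$
For $0\le j\le m+1$ let $\psi_j=\kappa\cos\left(\left(j-\frac{m+1}2\right)\xi\right)$, where $\kappa>0$ is chosen so that $\sum_{j=1}^m\psi_j^2=1$. We have $\psi_{j-1}+\psi_{j+1}=2\psi_j\cos\xi$ for $1\le j\le m$, and by~\eqref{eq:param} also $\psi_0=\theta\psi_m$ and $\psi_{m+1}=\theta\psi_1$. Hence $\psi=(\psi_1,\ldots,\psi_m)$ satisfies $T\psi=\lambda\psi$. The entries of $T$ are nonnegative and those of $\psi$ are positive, so $\lambda$ is the largest eigenvalue of $T$.

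For a table $s$ and $u\in[0,\infty)^m$, in the game $(C_m)_\theta$ we have
$$
\Phi_s(u^2)=\frac1{2m}\sum_{j\in\Z/m\Z}\left(u_j^2+w_ju_ju_{j+1}\right),
$$
where $w_j=\theta$ if $s(j)=s(j+1)$, and $w_j=1$ otherwise. Since $m$ is odd, $s(j)=s(j+1)$ for some $j$. After a rotation we may assume that $j=m$, and then
$$
\Phi_s(u^2)\le\frac1m\langle u,Tu\rangle\le\frac\lambda m\sum_{j=1}^mu_j^2.
$$
So the constant function $\lambda/m$ is feasible, and $h((C_m)_\theta)\le\lambda$ by Lemma~\ref{lem:dual}.

For the reverse inequality, given $r\in\Z/m\Z$ define a table by $s_r(r+j)=j\bmod2$ for $1\le j\le m$. Its only monochromatic edge is $\{r,r+1\}$, so these $m$ tables are distinct. Put $P_{r+j}(s_r)=\psi_j^2$. Each $P_x$ is a probability measure, and each $s_r$ contributes $\langle\psi,T\psi\rangle/m=\lambda/m$ to~\eqref{eq:def h}. This proves~\eqref{eq:h cycle}. The identity~\eqref{eq:cycle threshold} and the upper bound in~\eqref{eq:cycle} now follow from Theorem~\ref{thm:main}.

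Finally, take $\xi=\pi/(m+1)$, so that $\theta=0$ and $\psi_0=\psi_{m+1}=0$. We estimate the number $\sigma$ that corresponds to the maximizer $P$ above. For $1\le j<m$, each of the two events $(x_1-r,x_2-r)=(j,j+1)$ and $(x_1-r,x_2-r)=(j+1,j)$, where $s=s_r$, has $\nu$-measure $\psi_j\psi_{j+1}/(4\lambda)$. On these events $|L_1|=|\log(\psi_j/\psi_{j+1})|$, and on the rest of the support of $\nu$ we have $L_1=0$. Since $ab\log^2(a/b)\le(a-b)^2$ for all $a,b>0$,
$$
\sigma^2\le\frac1{2\lambda}\sum_{j=0}^m(\psi_j-\psi_{j+1})^2=\frac{4-4\langle\psi,T\psi\rangle}{2\lambda}=2\tan^2\left(\frac\pi{2m+2}\right).
$$
Thus $\sigma=O(1/m)$. As $\lambda\ge\cos^2(\pi/8)$, Theorem~\ref{thm:lower} with $k=2$ gives the lower bound in~\eqref{eq:cycle}.
\qed

\end{document}
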